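\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb}
\def\CC{\mathbb C}
\def\RR{\mathbb R}
\def\ZZ{\mathbb Z}
\def\CO{\mathcal O}
\def\bs{\boldsymbol}
\def\eps{\varepsilon}
\let\phi=\varphi
\def\too{\longrightarrow}
\def\wdht{\widehat}
\def\wdtl{\widetilde}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{ETh}[Theorem]{}

\begin{document}

\title[The minimal holomorphically contractible family]
{Duality and product property for the minimal holomorphically contractible family}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{32F45, 32U35}

\begin{abstract}
M.~Jarnicki, W.~Jarnicki, and P.~Pflug found the smallest and the largest
generalized holomorphically contractible family. We prove (Theorem \ref{T1})
that, for arbitrary pole sets, the smallest family is given by the same
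analytic disc formula as the largest one, once the domain is replaced by the
state space of its algebra of bounded holomorphic functions. We deduce that the
smallest family has the product property, which answers a question of those
authors, and we obtain a Lempert theorem for affine pole sets together with its
converse. We also answer their question about a two-pole Green function.
\end{abstract}

\maketitle

\section{Introduction. Main results.}

Let $E$ be the unit disc and let $m_E(a,z):=|\frac{z-a}{1-\overline az}|$.
A {\it weight} on a domain $G\subset\CC^n$ is a function
$\bs p:G\too\RR_+:=[0,+\infty)$. We put $|\bs p|:=\{\bs p>0\}$, and we write $A$
instead of the characteristic function $\chi_A$ when the latter is used as a
weight. Throughout, $0^0:=1$, and an infinite product of numbers from $[0,1]$
means the infimum of its finite subproducts.

Following \cite{JJP}, we call a system of functions
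$d_G:\RR_+^G\times G\too\RR_+$, indexed by all domains, a {\it generalized
holomorphically contractible family} if
\begin{itemize}
\item[(E)] $\prod_{a\in E}[m_E(a,z)]^{\bs p(a)}\leq d_E(\bs p,z)\leq
\inf_{a\in E}[m_E(a,z)]^{\bs p(a)}$,
\item[(H)] $d_D(\bs q,F(z))\leq d_G(\bs q\circ F,z)$ for $F\in\CO(G,D)$,
\item[(M)] $d_G(\bs q,\cdot)\leq d_G(\bs p,\cdot)$ whenever $\bs p\leq\bs q$.
\end{itemize}
The main theorem of that paper (\cite[Theorem 1.2]{JJP}) says that the following
two systems are such families, and that every other one lies between them:

$\bullet$ {\it the minimal family}
\begin{gather*}
d_G^{\min}(\bs p,z):=\sup\{\Pi_{\bs p}(f): f\in\CO(G,E),\;f(z)=0\},\\
\text{where }\;\Pi_{\bs p}(f):=\prod_{\mu\in f(G)}|\mu|^{\sup\bs p(f^{-1}(\mu))},
\end{gather*}

$\bullet$ {\it the maximal family}
$$
d_G^{\max}(\bs p,z):=\inf\{[\wdtl k_G^\ast(a,z)]^{\bs p(a)}: a\in G\},
$$
where $\wdtl k_G^\ast(a,z):=\inf\{|\mu|:\phi\in\CO(E,G),\;\phi(0)=a,\;
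\phi(\mu)=z\}$ is the Lempert function.

For $\bs p:G\too\ZZ_+:=\{0,1,2,\dots\}$ one also has the {\it generalized
M\"obius function}
$$
m_G(\bs p,z):=\sup\{|f(z)|: f\in\CO(G,E),\;\ord_af\geq\bs p(a),\;a\in G\}.
$$
By \cite[Corollary 3.1(c)]{JJP}, $d_G^{\min}(A,\cdot)=m_G(A,\cdot)$ for every
$A\subset G$. Thus, for a non-empty pole set, the minimal family is a supremum
over functions, while the maximal one is an infimum over discs:
\begin{gather*}
d_G^{\max}(A,z)=\inf\{|\mu|:\phi\in\CO(E,G),\;\phi(0)\in A,\;\phi(\mu)=z\}.
\tag{*}
\end{gather*}

\medskip

We are going to show that (*) describes the minimal family as well, provided
that $G$ and $A$ are linearized. Let $H^\infty(G)$ be the algebra of bounded
holomorphic functions with the supremum norm, and let
$$
\wdht G:=\{\xi\in H^\infty(G)^\ast:\|\xi\|=\xi(1)=1\}
$$
be its state space. This convex set contains the evaluations
$\wdht z:h\longmapsto h(z)$, $z\in G$. Denote by $\CO(E,\wdht G)$ the set of all
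$\Phi:E\too\wdht G$ such that $\lambda\longmapsto\Phi(\lambda)h$ is holomorphic
for each $h\in H^\infty(G)$. For $\bs p:G\too\ZZ_+$ put
\begin{align*}
I_G(\bs p)&:=\{h\in H^\infty(G):\ord_ah\geq\bs p(a),\;a\in G\},\\
\wdht G(\bs p)&:=\{\xi\in\wdht G:\xi=0\text{ on }I_G(\bs p)\}.
\end{align*}
If $A$ is finite, then $\wdht G(A)$ is the intersection of $\wdht G$ with the
complex affine hull of $\{\wdht a:a\in A\}$.

\begin{Theorem}\label{T1}
Let $G\subset\CC^n$ be any domain, $\bs p:G\too\ZZ_+$, $\bs p\not\equiv0$, and
$z\in G$. Then
$$
m_G(\bs p,z)=\min\{|\mu|:\Phi\in\CO(E,\wdht G),\;\Phi(0)\in\wdht G(\bs p),\;
\Phi(\mu)=\wdht z\}.
$$
In particular, for every non-empty $A\subset G$,
$$
d_G^{\min}(A,z)=\min\{|\mu|:\Phi\in\CO(E,\wdht G),\;\Phi(0)\in\wdht G(A),\;
\Phi(\mu)=\wdht z\}.
$$
\end{Theorem}

Our principal application is the following one.

\begin{Theorem}\label{T2}
The minimal family has the product property: for all domains $G\subset\CC^n$,
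$D\subset\CC^m$ and all non-empty sets $A\subset G$, $B\subset D$,
\begin{gather*}
d_{G\times D}^{\min}(A\times B,(z,w))=\max\{d_G^{\min}(A,z),\;d_D^{\min}(B,w)\},
\quad(z,w)\in G\times D.\tag{P}
\end{gather*}
\end{Theorem}

The maximal family also has this property (\cite[Proposition 5.1]{JJP}).
Consequently, the main theorem of \cite{JJP} holds, with the same two extremal
objects, in the smaller category of families with the product property.

Whether (P) is true was asked in \cite[\S\,5]{JJP}. The closest earlier results
are these:

$\bullet$ (P) for $\#A=\#B=1$, i.e.~for the Carath\'eodory pseudodistance
(\cite{JP89}),

$\bullet$ (P) for $\#B=1$ (\cite[Proposition 5.3]{JJP}),

$\bullet$ the analogue of (P) for the pluricomplex Green function
(\cite{Edi97}, \cite{Edi01}), also with multiplicities (\cite{RS}).

\noindent An example related to the question is discussed in \cite{JP18}. We know
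of no earlier proof of the general case. The results on the Green function rest
on its description by analytic discs, and Theorem \ref{T1} supplies such a
description for $m_G$.

We prove (P) with arbitrary multiplicities (Theorem \ref{mult}). We also show
that, for finitely many poles in bounded domains, a formula of type (P) holds
only if the two weights take one common positive value (Proposition
\ref{sharp}). For general real weights we do not have a dual formula for
$d^{\min}$, and on products we get only a two-sided estimate (Proposition
\ref{layer}).

\medskip

For a single pole, the Lempert theorem \cite{Lem} gives
$d_G^{\min}=d_G^{\max}$ on convex domains. An example of W.~Zwonek in
\cite[\S\,2]{JJP} shows that this fails for two poles. The next theorem tells
how far the equality extends.

\begin{Theorem}\label{T3}
Let $\bs p:\CC^n\too\RR_+$ be upper semicontinuous, with $|\bs p|$ neither empty
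nor dense. Then the following conditions are equivalent:
\begin{itemize}
\item[(i)] $d_G^{\min}(\bs p|_G,\cdot)=d_G^{\max}(\bs p|_G,\cdot)$ for every
convex domain $G\subset\CC^n$,
\item[(ii)] $d_G^{\min}(\bs p|_G,z)=d_G^{\max}(\bs p|_G,z)$ for every Euclidean
ball $G$ and its center $z$,
\item[(iii)] $\bs p=\kappa\chi_M$, where $\kappa>0$ and $M$ is a complex affine
subspace of $\CC^n$.
\end{itemize}
\end{Theorem}

Some restriction on $|\bs p|$ is needed, because both functions vanish
identically if $\bs p>0$ everywhere. For coordinate hyperplanes in complex
ellipsoids, $m_G$ was computed explicitly in \cite{Jar}. For smooth strongly
convex domains, the implication (iii)$\Rightarrow$(i) could also be extracted
from Lempert's left inverses with affine fibers. Our proof does not use the
Lempert theorem.

The method has two classical sources. Hahn--Banach duality was applied to the
Lempert theorem by Royden and Wong (see \cite[Ch.~8]{JP93}), and an operator
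theoretic proof of that theorem is due to Agler \cite{Agl}. Producing an
analytic disc from a representing measure and a unimodular function goes back to
Wermer's embedding theorem \cite{Wer}. There the representing measure is unique
and the disc consists of multiplicative functionals. Here we have neither
property and need neither.

Auxiliary facts are collected in \S\,2. Theorems \ref{T1}, \ref{T3}, and
\ref{T2} are proved in \S\S\,3, 4, and 5, respectively. In \S\,6 we answer the
other question of \cite{JJP}, which concerns Zwonek's example.

\section{Basic properties of $\wdht G$ and $d_G^{\min}$.}

It is immediate from the defining formulae that
\begin{equation}\label{power}
d_G^{\min}(\kappa\chi_A,\cdot)=[d_G^{\min}(A,\cdot)]^\kappa,\quad
d_G^{\max}(\kappa\chi_A,\cdot)=[d_G^{\max}(A,\cdot)]^\kappa,\quad\kappa>0.
\end{equation}

\begin{ETh}\label{extr}
Let $\bs p:G\too\ZZ_+$, $\bs p\not\equiv0$. Then $r:=m_G(\bs p,z)$ is the norm of
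$\wdht z$ on $I_G(\bs p)$, there is an $f\in I_G(\bs p)$ with $\|f\|\leq1$ and
$f(z)=r$, and $r<1$.
\end{ETh}

\begin{proof}
Every function from the closed unit ball of $I_G(\bs p)$ has a zero, so it maps
$G$ into $E$. By Montel's theorem this ball is compact for locally uniform
convergence.
\end{proof}

\begin{ETh}\label{pos}
If $\xi\in\wdht G$, $h\in H^\infty(G)$, and $\re h\leq0$, then $\re\xi(h)\leq0$.
\end{ETh}

\begin{proof}
We have $1+\eps\re\xi(h)\leq\|1+\eps h\|\leq(1+\eps^2\|h\|^2)^{1/2}$ for all
$\eps>0$. Let $\eps\too0$.
\end{proof}

\begin{ETh}\label{transfer}
Let $\Phi\in\CO(E,\wdht G)$ and $F\in H^\infty(G\times D)$. Put
$\wdtl F(\lambda,w):=\Phi(\lambda)F(\cdot,w)$. Then
$\wdtl F\in H^\infty(E\times D)$, $\|\wdtl F\|\leq\|F\|$, and for every $b\in D$
and every multi-index $\beta$,
$$
\partial_w^\beta F(\cdot,b)\in H^\infty(G),\quad
\partial_w^\beta\wdtl F(\lambda,b)=\Phi(\lambda)\big(\partial_w^\beta F(\cdot,b)\big).
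$$
\end{ETh}

\begin{proof}
The norm estimate is clear. Take a polydisc in $D$ with center $b$ and radius
$\rho$, and expand $F(z,w)=\sum_\beta F_\beta(z)(w-b)^\beta$. The Cauchy
inequalities give $\|F_\beta\|\leq\|F\|\rho^{-|\beta|}$, so for $w$ in the
polydisc the series converges in the norm of $H^\infty(G)$. Hence
$$
\wdtl F(\lambda,w)=\sum_\beta(\Phi(\lambda)F_\beta)(w-b)^\beta,
$$
and this series of holomorphic functions converges locally uniformly.
\end{proof}

\begin{ETh}\label{local}
Let $G$ be bounded, $|\bs p|$ finite, and $a\in G$. Then there is a $C>0$ such
that for $z$ near $a$,
$$
C^{-1}\|z-a\|^{\bs p(a)}\leq d_G^{\min}(\bs p,z)\leq C\|z-a\|^{\bs p(a)}.
$$
In particular, the zero set of $d_G^{\min}(\bs p,\cdot)$ is $|\bs p|$.
\end{ETh}

\begin{proof}
The upper bound follows from
$d_G^{\min}(\bs p,z)\leq[\wdtl k_G^\ast(a,z)]^{\bs p(a)}$. Choose linearly
independent linear forms $\ell_1,\dots,\ell_n$, each mapping $G$ into $E$ and
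injective on $|\bs p|\cup\{a\}$. Composing them with automorphisms of $E$, we get
$$
d_G^{\min}(\bs p,z)\geq\max_j\prod_{c\in|\bs p|}[m_E(\ell_j(c),\ell_j(z))]^{\bs p(c)}.
$$
Near $a$ the factors with $c\neq a$ are bounded away from zero, and
$\max_j|\ell_j(z-a)|$ is comparable to $\|z-a\|$.
\end{proof}

\section{Proof of Theorem \ref{T1}.}

Write $I:=I_G(\bs p)$, and let $r$ and $f$ be as in \ref{extr}.

\medskip
{\bf Step 1.} {\it If $\Phi\in\CO(E,\wdht G)$, $\Phi(0)\in\wdht G(\bs p)$, and
$\Phi(\mu)=\wdht z$, then $r\leq|\mu|$.}

\begin{proof}
The holomorphic function $\lambda\longmapsto\Phi(\lambda)f$ is bounded by $1$,
vanishes at $0$, and equals $r$ at $\mu$. Apply the Schwarz lemma.
\end{proof}

It remains to construct such a $\Phi$ with $\mu=r$. If $r=0$, then the constant
mapping $\Phi\equiv\wdht z$ will do. So assume that $0<r<1$. Let $X$ be the
Stone--\v Cech compactification of $G$. We regard $H^\infty(G)$, isometrically,
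as a subalgebra of $\mathcal C(X)$.

\medskip
{\bf Step 2.} {\it There is a probability measure $\sigma$ on $X$ such that
$|f|=1$ $\sigma$-almost everywhere and}
\begin{align}
\int h\,d\sigma&=h(z),&&h\in H^\infty(G),\label{rep1}\\
\int h\overline f\,d\sigma&=h(z)/r,&&h\in I.\label{rep2}
\end{align}

\begin{proof}
By the Hahn--Banach and Riesz theorems there is a complex measure $\nu$ on $X$,
of total variation $r$, such that $\int h\,d\nu=h(z)$ for $h\in I$. Write
$\nu=r\theta\sigma$, where $\sigma$ is a probability measure and $|\theta|=1$.
Taking $h=f$ we get $\int f\theta\,d\sigma=1$. Since $|f\theta|\leq1$, it follows
that $f\theta=1$ almost everywhere. Thus $|f|=1$ and $\theta=\overline f$ almost
everywhere, which gives \eqref{rep2}. If $h\in H^\infty(G)$, then $hf\in I$,
because $I$ is an ideal. Applying \eqref{rep2} to $hf$, we get \eqref{rep1}.
\end{proof}

Let $P(\lambda,\zeta):=(1-|\lambda|^2)/|\zeta-\lambda|^2$, $\lambda\in E$,
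$|\zeta|=1$, be the Poisson kernel. Define
$$
\Phi(\lambda)h:=\int h\,\frac{P(\lambda,f)}{P(r,f)}\,d\sigma,\quad
\lambda\in E,\;h\in H^\infty(G).
$$
By \eqref{rep1}, $\Phi(r)=\wdht z$.

\medskip
{\bf Step 3.} {\it $\Phi\in\CO(E,\wdht G)$.}

\begin{proof}
Put
$$
v:=\frac{(f-r)(1-rf)}{1-r^2}.
$$
Then $v\in H^\infty(G)$ and $v(z)=0$. Where $|f|=1$ we have
$$
\frac1{P(r,f)}=v\overline f,\qquad
P(\lambda,f)=\sum_{k\geq0}\lambda^k\overline f^{\,k}
+\sum_{k\geq1}\overline\lambda^{\,k}f^k.
$$
Therefore
\begin{equation}\label{series}
\Phi(\lambda)h=\sum_{k\geq0}\lambda^k\int hv\overline f^{\,k+1}d\sigma
+\sum_{k\geq1}\overline\lambda^{\,k}\int hvf^{k-1}d\sigma.
\end{equation}
For $k\geq1$ the function $hvf^{k-1}$ belongs to $H^\infty(G)$ and vanishes at
$z$. By \eqref{rep1}, the second sum is zero. So $\Phi(\lambda)h$ is holomorphic
in $\lambda$.

In particular, $\Phi(\lambda)1$ is holomorphic and real, hence constant, and
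its value is $\Phi(r)1=1$. Thus $\Phi(\lambda)$ is integration against a
probability measure, and so $\Phi(\lambda)\in\wdht G$.
\end{proof}

{\bf Step 4.} {\it $\Phi(0)\in\wdht G(\bs p)$.}

\begin{proof}
Let $h\in I$. Then $hv\in I$, so \eqref{series} and \eqref{rep2} give
$$
\Phi(0)h=\int hv\overline f\,d\sigma=h(z)v(z)/r=0.\qedhere
$$
\end{proof}

This completes the proof of Theorem \ref{T1}.

\section{Convex domains.}

\begin{proof}[Proof of Theorem \ref{T3}]
The implication (i)$\Rightarrow$(ii) is trivial.

\medskip
(iii)$\Rightarrow$(i). Put $A:=M\cap G$. If $A=\varnothing$, then both functions
equal $1$. Otherwise, by \eqref{power}, it suffices to prove that
$d_G^{\max}(A,z)\leq r:=m_G(A,z)$.

Assume first that $G$ is bounded. Take $\Phi\in\CO(E,\wdht G)$ with
$\Phi(0)\in\wdht G(A)$ and $\Phi(r)=\wdht z$. Applying $\Phi(\lambda)$ to the
coordinate functions, we get a holomorphic mapping $\phi:E\too\CC^n$ such that
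$\phi(r)=z$ and
$$
\ell(\phi(\lambda))=\Phi(\lambda)\ell\quad\text{for every complex affine function }\ell.
$$
Suppose that $\re\ell<0$ on $G$. The harmonic function $\re\ell\circ\phi$ is
non-positive by \ref{pos}, and it is negative at $r$. Hence it is negative on
$E$. Since $G$ is the intersection of the open half-spaces containing it,
$\phi(E)\subset G$. If $\ell=0$ on $M$, then $\ell\in I_G(A)$, so
$\ell(\phi(0))=0$. Thus $\phi(0)\in A$, and (*) gives $d_G^{\max}(A,z)\leq r$.

If $G$ is unbounded, put $G_k:=\{x\in G:\|x\|<k\}$, $k\gg1$. By the bounded case
and \ref{extr}, there are $f_k\in\CO(G_k,E)$, vanishing on $A\cap G_k$, with
$$
|f_k(z)|=d_{G_k}^{\max}(A\cap G_k,z)\geq d_G^{\max}(A,z).
$$
A Montel limit of $(f_k)$ shows that $m_G(A,z)\geq d_G^{\max}(A,z)$.

\medskip
(ii)$\Rightarrow$(iii). Let $A$ be the closure of $|\bs p|$. Fix $z\notin A$ and
put $\rho:=\dist(z,A)$. Let $G$ be the ball with center $z$ and radius $R>\rho$,
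and put $k(x):=\|x-z\|/R$. On $G$ we have $k=\wdtl k_G^\ast(\cdot,z)$.

The function $k^{\bs p}$ is lower semicontinuous on $\overline G$. It equals $1$
near $z$ and on $\partial G$, and it is smaller than $1$ on $|\bs p|\cap G$. So it
attains its minimum at a point $c\in|\bs p|\cap G$, and
$$
\gamma:=d_G^{\max}(\bs p|_G,z)=k(c)^{\bs p(c)}\in(0,1).
$$
By (ii) there are $f_j\in\CO(G,E)$ with $f_j(z)=0$ and
$\Pi_{\bs p|_G}(f_j)\too\gamma$. The Schwarz lemma gives $|f_j|\leq k$. We may
assume that $f_j\too f$ locally uniformly.

Let $b\in|\bs p|\cap G$. If $f_j(b)\neq f_j(c)$, then
$\Pi_{\bs p|_G}(f_j)\leq\gamma k(b)^{\bs p(b)}$. Since $k(b)^{\bs p(b)}<1$, this
can happen only for finitely many $j$. For all other $j$ we have
$f_j(b)=f_j(c)$ and $\Pi_{\bs p|_G}(f_j)\leq|f_j(c)|^{\max\{\bs p(b),\bs p(c)\}}$.
In the limit,
$$
f(b)=f(c),\quad k(c)^{\bs p(c)}\leq|f(c)|^{\max\{\bs p(b),\bs p(c)\}},\quad
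|f(c)|\leq k(c)<1.
$$
Hence $\bs p(b)\leq\bs p(c)$ and $k(c)=|f(c)|=|f(b)|\leq k(b)$. As $b$ was
arbitrary, we have shown that
\begin{equation}\label{nearest}
\|c-z\|=\rho,\qquad\bs p(c)=\max_G\bs p.
\end{equation}
Moreover, after a rotation, the function $F_R:=Rf$ satisfies
$$
|F_R(x)|\leq\|x-z\|,\quad x\in G,\qquad F_R=\rho\ \text{ on }A\cap G.
$$

Let $R\too+\infty$. A Montel limit of $(F_R)$ is an entire function $\ell$ with
$|\ell(x)|\leq\|x-z\|$ and $\ell|_A=\rho$. By the Liouville theorem $\ell$ is
affine. Since $\ell(z)=0\neq\rho$, the point $z$ does not lie in the complex
affine hull $M$ of $A$. This holds for every $z\notin A$, so $A=M$.

Finally, let $a\in M$. Since $M\neq\CC^n$, there is a $z\notin M$ with $z-a$
orthogonal to $M$. For this $z$, \eqref{nearest} forces $c=a$ for all $R>\rho$,
and therefore $\bs p(a)=\sup_{\CC^n}\bs p$. Thus $\bs p$ is constant on $M$.
\end{proof}

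\section{Product property.}

Since $d_G^{\min}(A,\cdot)=m_G(A,\cdot)$, Theorem \ref{T2} is the case
$\bs p=\chi_A$, $\bs q=\chi_B$ of the following result.

\begin{Theorem}\label{mult}
Let $G\subset\CC^n$, $D\subset\CC^m$ be domains, and let $\bs p:G\too\ZZ_+$,
$\bs q:D\too\ZZ_+$, with $\bs p\not\equiv0$, $\bs q\not\equiv0$. Let $\mathcal F$
be the set of all $F\in\CO(G\times D,E)$ such that
$$
\partial_z^\alpha\partial_w^\beta F(a,b)=0\quad\text{for }(a,b)\in G\times D,\;
|\alpha|<\bs p(a),\;|\beta|<\bs q(b).
$$
Then for every $(z_0,w_0)\in G\times D$,
$$
\sup\{|F(z_0,w_0)|:F\in\mathcal F\}=\max\{m_G(\bs p,z_0),\;m_D(\bs q,w_0)\}.
$$
\end{Theorem}

\begin{proof}
Functions depending only on $z$ or only on $w$ give the inequality `$\geq$'.

Put $r:=m_G(\bs p,z_0)$, $s:=m_D(\bs q,w_0)$. By Theorem \ref{T1} there are
$\Phi\in\CO(E,\wdht G)$ and $\Psi\in\CO(E,\wdht D)$ with
$$
\Phi(0)\in\wdht G(\bs p),\quad\Phi(r)=\wdht z_0,\quad
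\Psi(0)\in\wdht D(\bs q),\quad\Psi(s)=\wdht w_0.
$$
Take an $F\in\mathcal F$ and define
$$
\wdtl F(\lambda,w):=\Phi(\lambda)F(\cdot,w),\qquad
K(\lambda,\mu):=\Psi(\mu)\wdtl F(\lambda,\cdot).
$$
By \ref{transfer}, applied once in each variable, $K$ is holomorphic on $E^2$
and $|K|\leq1$. Moreover, $K(r,s)=\wdtl F(r,w_0)=F(z_0,w_0)$.

Let $b\in D$ and $|\beta|<\bs q(b)$. Then
$\partial_w^\beta F(\cdot,b)\in I_G(\bs p)$, so by \ref{transfer},
$$
\partial_w^\beta\wdtl F(0,b)=\Phi(0)\big(\partial_w^\beta F(\cdot,b)\big)=0.
$$
This means that $\wdtl F(0,\cdot)\in I_D(\bs q)$, and hence $K(0,0)=0$. The
Schwarz lemma on the bidisc now gives $|F(z_0,w_0)|=|K(r,s)|\leq\max\{r,s\}$.
\end{proof}

The next result shows that the restriction to pole sets in (P) cannot be
removed, whatever weight is chosen on the product.

\begin{Proposition}\label{sharp}
Let $G$, $D$ be bounded domains and let $\bs p$, $\bs q$ be weights on them such
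that $A:=|\bs p|$ and $B:=|\bs q|$ are finite and non-empty. A weight $\bs r$ on
$G\times D$ with
$$
d_{G\times D}^{\min}(\bs r,(z,w))=\max\{d_G^{\min}(\bs p,z),\;d_D^{\min}(\bs q,w)\},
\quad(z,w)\in G\times D,
$$
exists if and only if $\bs p=\kappa\chi_A$ and $\bs q=\kappa\chi_B$ for some
$\kappa>0$.
\end{Proposition}

\begin{proof}
For such $\bs p$ and $\bs q$ the weight $\bs r:=\kappa\chi_{A\times B}$ works, by
\eqref{power} and Theorem \ref{T2}.

Conversely, suppose that $\bs r$ exists. The left-hand side vanishes on $|\bs r|$,
and by \ref{local} the right-hand side vanishes only on $A\times B$. So $|\bs r|$
is finite. Fix $(a,b)\in A\times B$ and put $w=b$. By \ref{local}, for $z$ near
$a$ the two sides are comparable to $\|z-a\|^{\bs r(a,b)}$ and
$\|z-a\|^{\bs p(a)}$, respectively. Hence $\bs r(a,b)=\bs p(a)$. In the same way,
$\bs r(a,b)=\bs q(b)$.
\end{proof}

For arbitrary weights we have the following estimate. Its two bounds coincide
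when $\bs p=\kappa\chi_A$ and $\bs q=\kappa\chi_B$.

\begin{Proposition}\label{layer}
Let $\bs p$, $\bs q$ be weights on domains $G$, $D$. Put
$\bs r(a,b):=\min\{\bs p(a),\bs q(b)\}$, $A_t:=\{\bs p>t\}$,
$B_t:=\{\bs q>t\}$. Then
\begin{multline*}
\max\{d_G^{\min}(\bs p,z),\;d_D^{\min}(\bs q,w)\}\leq
d_{G\times D}^{\min}(\bs r,(z,w))\\
\leq\exp\int_0^\infty\log\max\{m_G(A_t,z),\;m_D(B_t,w)\}\,dt.
\end{multline*}
\end{Proposition}

\begin{proof}
The first inequality follows from (M) and from (H) for the two projections.
Let $F\in\CO(G\times D,E)$, $F(z,w)=0$, and $\Pi_{\bs r}(F)>0$. Then the number
$\omega(\mu):=\sup\bs r(F^{-1}(\mu))$ is positive for at most countably many
$\mu\in F(G\times D)$. Moreover, $\omega(\mu)>t$ exactly when
$\mu\in F(A_t\times B_t)$. By the Tonelli theorem,
\begin{align*}
\log\Pi_{\bs r}(F)=\sum_{\omega(\mu)>0}\omega(\mu)\log|\mu|
&=\int_0^\infty\log\Pi_{A_t\times B_t}(F)\,dt\\
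&\leq\int_0^\infty\log d_{G\times D}^{\min}(A_t\times B_t,(z,w))\,dt.
\end{align*}
Now use (P), both sides of which equal $1$ if one of the sets is empty.
\end{proof}

\section{The example of Zwonek.}

Let $D:=\{(z,w)\in\CC^2:|z|+|w|<1\}$ and $A_t:=\{(t,\sqrt t),(t,-\sqrt t)\}$,
with $t>0$ small. Consider two functions with poles at $A_t$:

$\bullet$ the {\it Green function} $g_D(A_t,\cdot)$, which is the supremum of all
$u:D\too[0,1)$ such that $\log u$ is plurisubharmonic and
$u\leq C\|\cdot-a\|$, $a\in A_t$, for some $C=C(u)$,

$\bullet$ the {\it Coman function} (cf.~\cite{Com}), whose value
$\delta_D(A_t,0)$ is the infimum of $|\mu_1\mu_2|$ over all $\phi\in\CO(E,D)$
with $\phi(0)=0$ and $\{\phi(\mu_1),\phi(\mu_2)\}=A_t$.

One always has $g_D\leq\delta_D$. For two poles of equal weight, equality is
known in the ball (\cite{Com}) and in the bidisc (\cite{KTZ}). In
\cite[\S\,2]{JJP} it is shown that $g_D(A_t,0)$ is asymptotic to
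$2t/(3-\sqrt5)$ as $t\too0$, and it is asked whether
$g_D(A_t,0)<\delta_D(A_t,0)$ for small $t$. The answer is negative.

\begin{Proposition}
For all sufficiently small $t>0$,
$$
g_D(A_t,0)=\delta_D(A_t,0)=\frac{2t}{3-\sqrt5}.
$$
\end{Proposition}

\begin{proof}
Put $s:=(\sqrt5-1)/2$, so that $s^2+s=1$, and put $\mu:=t/s^2=2t/(3-\sqrt5)$. The
disc $\phi(\lambda):=(s^2\lambda^2,s\lambda)$ lies in $D$ and maps
$\{\pm\sqrt\mu\}$ onto $A_t$. Hence $\delta_D(A_t,0)\leq\mu$. It remains to show
that $g_D(A_t,0)\geq\mu$.

As in \cite{JJP}, we pass to a quotient of $D$. The mapping
$\pi(z,w):=(z/s^2,w^2/s^2)$ sends $D$ into
$$
\Omega:=\{(x,y)\in\CC^2:s^2|x|+s\sqrt{|y|}<1\},
$$
and it sends $A_t$ to $(\mu,\mu)$. On $\partial\Omega\cap\{xy\neq0\}$ we use the
coordinates $\arg x$, $\psi:=\arg(y/x)$, and $\rho\in(0,1)$, where
$|x|=(1-\rho)/s^2$ and $|y|=\rho^2/s^2$. The circle
$\Gamma:=\{(\lambda,\lambda):|\lambda|=1\}$ is given by $\rho=s$, $\psi=0$.

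Let $\vartheta:=1/\sqrt5$ and consider the following functions of $\rho$:
$$
N:=(1-\vartheta)\log|x|+\vartheta\log|y|,\qquad
Q:=\log\frac{(|x|+|y|)^2}{4|xy|}.
$$
We have $N(s)=N'(s)=0$ and $N''<0$. The function $Q$ is smooth and non-negative,
$Q(s)=0$, and $Q=O(|N|)$ at both ends of $(0,1)$. So we can fix an
$\eps\in(0,\vartheta)$ with $\eps Q\leq-N/2$ on $(0,1)$. Put
\begin{gather*}
(\ell_1,\ell_2,\ell_3):=\Big(x,\,y,\,\frac{x+y}2\Big),\qquad
(\nu_1,\nu_2,\nu_3):=(1-\vartheta-\eps,\;\vartheta-\eps,\;2\eps),\\
L:=\sum_{j=1}^3\nu_j\ell_j,\qquad
u_\mu:=\sum_{j=1}^3\nu_j\log|\ell_j-\mu|-\log|1-\mu L|.
\end{gather*}
The numbers $\nu_j$ are positive and their sum is $1$. For small $\mu\geq0$ the
function $u_\mu$ is plurisubharmonic near $\overline\Omega$. We claim that
$u_\mu\leq0$ on $\partial\Omega$ for small $\mu$.

First let $\mu=0$. We have $u_0=-\infty$ where $xy=0$. Elsewhere on
$\partial\Omega$,
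$$
u_0=N+\eps Q+2\eps\log\frac{|x+y|}{|x|+|y|}
\leq\frac N2+\eps\log\Big(1-e^{-Q}\sin^2\frac\psi2\Big).
$$
Thus $u_0<0$ on $\partial\Omega\setminus\Gamma$. Along $\Gamma$ the function $u_0$
and its gradient in $(\rho,\psi)$ vanish, and its Hessian in $(\rho,\psi)$ is
negative definite.

Now let $\mu>0$ be small. At a point $(\lambda,\lambda)\in\Gamma$ all the
$\ell_j$ and $L$ equal $\lambda$. Hence at such a point $u_\mu=0$ and
$$
du_\mu=\re\Big[\Big(\frac1{\lambda-\mu}+\frac\mu{1-\mu\lambda}\Big)dL\Big]
=\frac{1-\mu^2}{|\lambda-\mu|^2}\re\frac{dL}\lambda
=\frac{1-\mu^2}{|\lambda-\mu|^2}\,du_0.
$$
So the gradient of $u_\mu$ in $(\rho,\psi)$ also vanishes along $\Gamma$. Near
$\Gamma$ we have $u_\mu\too u_0$ in $\mathcal C^2$ as $\mu\too0$. Therefore there
is an $\eta>0$ such that, for all small $\mu$, the Hessian of $u_\mu$ in
$(\rho,\psi)$ is negative definite on $U:=\{|\rho-s|<\eta,\;|\psi|<\eta\}$. By the
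Taylor formula, $u_\mu\leq0$ on $U$. On the compact set
$\partial\Omega\setminus U$ the continuous function $e^{u_0}$ is smaller than $1$,
and $e^{u_\mu}\too e^{u_0}$ uniformly. This proves the claim.

By the maximum principle, $u_\mu<0$ in $\Omega$. Since $\sum\nu_j=1$, we also
have $e^{u_\mu}\leq C\|\cdot-(\mu,\mu)\|$ on $\Omega$. Thus
$u:=\exp(u_\mu\circ\pi)$ is admissible in the definition of $g_D(A_t,\cdot)$, and
$u(0)=\mu$.
\end{proof}

\end{document}
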